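# Optimal conditions for strong p-completeness and for the existence of global stochastic flows

Claude

*Autonomous unpublished manuscript*

**Summary.** We determine exactly which moment conditions on the derivative flow make an SDE on a complete Riemannian manifold strongly $p$-complete. For $p\ge2$ the $p$-th moment is not enough, and the threshold is Calderón's integral condition. We also give a sharp Osgood condition on the coefficients for the existence of a global flow. On $\mathbb R^n$ it needs no bound on the derivative of the drift.

## 1 Introduction

Let $M$ be a connected complete Riemannian manifold of dimension $n\ge2$, and $B$ a Brownian motion in $\mathbb R^m$. We study the Stratonovich equation
$$dx_t=\sum_{i=1}^m X^i(x_t)\circ dB^i_t+A(x_t)\,dt \tag{1}$$
with $C^2$ vector fields. Write $\mathcal A$ for its generator, $F_t(x)$ for the solution from $x$, $\xi(x)$ for its explosion time and $T_xF_t$ for the derivative flow.

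The equation is *complete at $x$* if $\xi(x)=\infty$ a.s., and *complete* if this holds for every $x$. It is *strongly complete* if $F$ has a version continuous on $[0,\infty)\times M$. Following X.-M. Li [Li], it is *strongly $p$-complete* if such a version exists on each smooth singular $p$-simplex.

Li proved that strong $(n-1)$-completeness implies strong completeness [Li, Theorem 2.3]. Her main criterion [Li, Theorems 3.1 and 4.1] concerns
$$G_t(x)=\sup_{s\le t,\ s<\xi(x)}|T_xF_s|.$$
An equation complete at one point is strongly $p$-complete if, for all $t$ and all compact $K$, $\sup_{x\in K}E\,G_t(x)^{p+\delta}<\infty$ for some $\delta>0$. When $p=1$ one may take $\delta=0$. This appears still to be the best criterion of its kind; see the account in [LY, §2].

For coefficients of linear growth on $\mathbb R^n$, [Li, Theorem 6.2] lets $|DX|$ grow like $(\log|x|)^{1/2}$; see also [FIZ] and [CHJ]. Scheutzow and Schulze [SS, Proposition 2.3] reach $\log|x|$, and $|x|$ for bounded coefficients. These results also assume a one-sided Lipschitz bound on the drift. The rough path criteria of [RS] and [LY] do not, but they need higher derivatives of $X$.

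In the other direction, Li and Scheutzow [LS] constructed bounded smooth coefficients without a global flow, with no rate for the growth of $DX$. Chemnitz, Engel and Scheutzow [CES] recently found an Osgood threshold for a planar family with additive noise.

**Main Results:**

Say that a nondecreasing $\Phi:[0,\infty)\to(0,\infty)$ satisfies $(C_p)$ if
$$\int_1^\infty\Big(\frac{\lambda}{\Phi(\lambda)}\Big)^{1/(p-1)}d\lambda<\infty\quad(p\ge2),\qquad\qquad \inf_{\lambda\ge1}\frac{\Phi(\lambda)}{\lambda}>0\quad(p=1).$$

**Theorems 3.1/3.2.** Let $1\le p<n$. Among equations on $n$-manifolds that are complete at one point, the condition
$$\sup_{x\in K}E\,\Phi(G_t(x))<\infty\quad\text{for all $t>0$ and compact $K$} \tag{2}$$
implies strong $p$-completeness **if and only if** $\Phi$ satisfies $(C_p)$.

For $p\ge2$ and $\Phi(\lambda)=(1+\lambda)^p\log^a(e+\lambda)$ this means $a>p-1$. So Li's $\delta$ can be replaced by a logarithm but cannot be removed.

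**Theorems 4.2/4.3.** Let $H_q$ be Li's form (4). For $p\ge2$, even an upper bound on $H_p$ does not imply strong $p$-completeness. On flat $\mathbb R^n$, $n\ge3$, an upper bound on $H_q$ with $q<n-1$ does not imply strong completeness. In particular the global monotonicity condition does not give a global flow when $n\ge4$.

**Theorems 6.1/6.3.** An Itô equation on $\mathbb R^n$ with $|X|\le\sigma(|x|)$, $|DX|\le L(|x|)$ and a locally Lipschitz drift bounded by $\sigma L$ is strongly complete if $\int^\infty dr/(\sigma L)=\infty$. For $\sigma(r)=(1+r)^\beta$, $0\le\beta\le1$, this condition cannot be weakened.

Thus a globally Lipschitz $X$ and a locally Lipschitz drift of linear growth always give a global flow. This answers a question in [LS].

Theorem 5.1 is an Osgood criterion on manifolds, and Theorem 7.1 applies it to Brownian systems. One case remains open: we do not know whether an upper bound on $H_{n-1}$ implies strong completeness on flat $\mathbb R^n$, $n\ge3$.

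## 2 Preliminaries

We use the partial flow of [Li, Theorem 2.1]; for Itô equations see [Ku, §4.7]. The set $\{(t,x):t<\xi(x)\}$ is open, and on it $F$ and $TF$ are continuous. A trajectory agrees with that of cut-off coefficients while it stays in the region where nothing was cut off.

For compact $K$ put $\xi^K=\inf_K\xi$. On $\{\xi^K<\infty\}$ the sets $F_t(K)$, $t<\xi^K$, lie in no common compact set. Strong $p$-completeness means that $\xi^K=\infty$ a.s. for every smooth singular $p$-simplex $K$. Each such $K$ is a Lipschitz image of $Q=[0,1]^p$.

For $v_t=T_xF_t(v)$ and $t<\xi(x)$, Itô's formula gives [Li, §5]
$$d|v_t|^q=d(\text{local martingale})+\tfrac q2|v_t|^{q-2}H_q(x_t)(v_t,v_t)\,dt. \tag{3}$$
Here, with $A^X=A+\frac12\sum\nabla X^i(X^i)$ and $R$ the curvature tensor,
$$H_q(v,v)=2\langle\nabla A^X(v),v\rangle+\sum_i\Big[\langle R(X^i,v)X^i,v\rangle+|\nabla X^i(v)|^2+(q-2)\frac{\langle\nabla X^i(v),v\rangle^2}{|v|^2}\Big]. \tag{4}$$
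We write $H_q\le f$ for $H_q(x)(v,v)\le f(x)|v|^2$. On flat $\mathbb R^n$, $A^X$ is the Itô drift.

Since $\Phi$ is monotone, $(C_p)$ is equivalent to
$$(a_k)_{k\ge0}\in\ell^{p'},\qquad a_k=2^k\Phi(2^k)^{-1/p},\quad \tfrac1p+\tfrac1{p'}=1.$$
The first lemma is Calderón's embedding [Ca]. We include its short proof.

**Lemma 2.1.** *If $\Phi$ satisfies $(C_p)$, then every Lipschitz $u:Q\to\mathbb R$ satisfies*
$$\max u-\min u\le C\Big(1+\int_Q\Phi(|\nabla u|)\Big)^{1/p},\qquad C=C(p,\Phi).$$

**Proof:** Let $\bar u$ be the mean of $u$. By [GT, Lemma 7.16],
$$|u(y)-\bar u|\le C\int_Q|\nabla u(z)|\,|z-y|^{1-p}dz\quad\text{for a.e. }y.$$
Also $\int_E|z-y|^{1-p}dz\le C|E|^{1/p}$ for measurable $E\subset Q$. With $E_k=\{2^k<|\nabla u|\le2^{k+1}\}$, Hölder's inequality gives
$$|u(y)-\bar u|\le C\Big(1+\sum_{k\ge0}2^k|E_k|^{1/p}\Big)\le C\Big(1+\|a\|_{\ell^{p'}}\Big(\sum_k\Phi(2^k)|E_k|\Big)^{1/p}\Big).\qquad∎$$

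The *adjoint* of (1) is the equation with $A$ replaced by $-A$. Let $\hat{\mathcal A}$ be its generator. Elworthy [El2] related strong completeness to the $C_0$-property of the adjoint diffusion. We use that idea in the following form.

**Lemma 2.2.** *Suppose the coefficients are smooth and the adjoint equation is complete. Let $g$ be a bounded $C^2$ function with $\hat{\mathcal A}g\ge g$ outside a compact set $K$ and $\limsup_{y\to\infty}g(y)>0$. Then (1) is not strongly complete.*

**Proof:** Let $y_t$ solve the adjoint equation from $y$. For some $C$ we have $\hat{\mathcal A}g\ge g-C1_K$. So $e^{-t}g(y_t)+C\int_0^te^{-s}1_K(y_s)ds$ is a bounded submartingale, and
$$g(y)\le C\int_0^\infty e^{-t}P(y_t\in K)\,dt. \tag{5}$$

Fix $t$, and drive the adjoint equation by $B_{t-s}-B_t$, $s\le t$. For compactly supported coefficients, time reversal gives $F_{t-s}(y_t)=y_s$ for $s\le t$ [IW, Ch. V, §2]. Since $(y_s)$ does not explode, cutting off shows that the same holds here. Hence $P(y_t\in K)\le P(y\in F_t(K))$.

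If (1) were strongly complete, $F_t(K)$ would be compact, and this probability would tend to $0$ as $y\to\infty$. By dominated convergence, (5) would give $\limsup g\le0$. ∎

## 3 Strong p-completeness: the optimal moment condition

**Theorem 3.1.** *Let (1) be complete at one point. Suppose that for each $t>0$ and compact $K$ there is a $\Phi$ satisfying $(C_p)$ with $\sup_{x\in K}E\Phi(G_t(x))<\infty$. Then $\xi^K=\infty$ a.s. for every Lipschitz image $K$ of $[0,1]^p$. In particular (1) is strongly $p$-complete, and it is strongly complete if $p\ge n-1$.*

**Proof:** Let $\gamma:Q\to M$ be $\ell$-Lipschitz with image $K$. Suppose first that (1) is complete at some $\gamma(y_0)$. Fix $t$ and $o\in M$. By Fubini's theorem,
$$J=\int_Q\Phi(G_t(\gamma(y)))\,dy<\infty\quad\text{a.s.}$$
For $s\le t$ with $s<\xi^K$, the function $u_s(y)=d(o,F_s(\gamma(y)))$ is Lipschitz, and $|\nabla u_s|\le\ell\,G_t\circ\gamma$ a.e. Lemma 2.1 applied to $u_s/\ell$ gives
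$$\max_Qu_s\le\sup_{s'\le t}d\big(o,F_{s'}(\gamma(y_0))\big)+C\ell(1+J)^{1/p}.$$
The right side is finite and does not depend on $s$. So these sets $F_s(K)$ stay in one compact set, and $\xi^K>t$ a.s.

Now take $\gamma(y)=c(y_1)$, where $c$ is a smooth path from the given point to an arbitrary point. This shows that (1) is complete. The first step therefore applies to every $\gamma$. ∎

Elworthy's example [El1] is Brownian translation on a punctured space, and [Li, Example 3] gives it a complete conformal metric. There the initial points that explode form a Brownian path. For the converse theorem we choose noise that vanishes at the puncture, which makes this path rectifiable.

**Theorem 3.2.** *Let $1\le p<n$, and suppose $\Phi$ does not satisfy $(C_p)$. Then there is a smooth complete SDE on a complete connected $n$-manifold which satisfies (2) and is not strongly $p$-complete.*

**Proof:** It suffices to treat $n=p+1$. For larger $n$, multiply by a Euclidean factor on which nothing moves. On $\mathbb R^{p+1}$ consider
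$$dz_t=\sum_{i<j}V_{ij}(z_t)\circ dB^{ij}_t+e_1\,dt,\qquad V_{ij}(z)=z_ie_j-z_je_i.$$
All the fields are Killing fields, so each $F_t$ is a Euclidean isometry. Also $d|z_t|^2=2\langle z_t,e_1\rangle dt$, so $t\mapsto|z_t|$ is 1-Lipschitz.

For $j\ge2$ we have $[V_{1j},e_1]=\pm e_j$ and $[V_{1j},e_j]=\pm e_1$. So the parabolic Hörmander condition holds everywhere. The transition density is therefore jointly smooth on $(0,\infty)\times\mathbb R^{p+1}\times\mathbb R^{p+1}$ [IK].

Let $M=\mathbb R^{p+1}\setminus\{0\}$, and let $K\subset M$ be compact with $|z|\ge2\delta>0$ on $K$. Put $m_t(z)=\min_{s\le t}|F_s(z)|$. If $z\in K$ and $m_t(z)<\varepsilon<\delta$, then $|F_s(z)|<2\varepsilon$ on a subinterval of $[\delta,t+\delta]$ of length $\varepsilon$. Hence
$$\varepsilon P(m_t(z)<\varepsilon)\le\int_\delta^{t+\delta}P(|F_s(z)|<2\varepsilon)\,ds\le C\varepsilon^{p+1}.$$
After enlarging $C=C(K,t)$,
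$$\sup_{z\in K}P(m_t(z)<\varepsilon)\le C\varepsilon^p\quad\text{for all }\varepsilon>0. \tag{6}$$
In particular the equation is complete on $M$.

The path $Y_s=F_s^{-1}(0)$ is continuous and starts at $0$, and $|Y_1|=|F_1(0)|>0$ a.s. So for some $\rho>0$ it meets the sphere $\{|z|=\rho\}$ before time 1 with positive probability. The meeting point explodes in $M$. The sphere is a finite union of smooth $p$-simplices, so the equation is not strongly $p$-complete.

It remains to choose the metric. Since $(a_k)\notin\ell^{p'}$, there is a nonnegative $(c_k)_{k\ge1}\in\ell^p$ with $\sum a_kc_k=\infty$. Put $\varepsilon_k=c_k\Phi(2^k)^{-1/p}$. Then $\varepsilon_k\to0$, and
$$\sum2^k\varepsilon_k=\infty,\qquad\sum\Phi(2^k)\varepsilon_k^p<\infty.$$
Take a smooth nonincreasing $\chi$, equal to 1 on $[0,\frac12]$ and to 0 on $[1,\infty)$. Set
$$w(r)=1+\sum_{k:\ \varepsilon_k>0}2^{k-1}\chi(r/\varepsilon_k).$$
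This is smooth and nonincreasing on $(0,\infty)$, and $\int_0^1w=\infty$. So the metric $w(|z|)^2|dz|^2$ on $M$ is complete. In this metric
$$|T_zF_s|=\frac{w(|F_s(z)|)}{w(|z|)},\qquad\text{so}\qquad G_t(z)\le w(m_t(z)).$$
If $k$ is the largest index with $r<\varepsilon_k$, then $w(r)\le2^k$. If there is no such index, $w(r)=1$. By (6),
$$\sup_{z\in K}E\Phi(G_t(z))\le\Phi(1)+C\sum_k\Phi(2^k)\varepsilon_k^p<\infty.\qquad∎$$

**Remark:** Taking $p=n-1$ shows that (2) guarantees strong completeness in dimension $n$ exactly when $\Phi$ satisfies $(C_{n-1})$.

## 4 Pointwise conditions on the derivative flow

The following consequence of Li's criterion is essentially known; compare [SS].

**Proposition 4.1.** *If $H_q\le c$, then $\sup_xE\,G_t(x)^{q'}<\infty$ for $0<q'<q$. If also $q>p$ and (1) is complete at one point, then it is strongly $p$-complete.*

**Proof:** By (3), $e^{-cqt/2}|v_t|^q$ is a nonnegative local supermartingale up to explosion. The maximal inequality, applied to an orthonormal basis, gives $P(G_t(x)>\lambda)\le C\lambda^{-q}$. Now use Theorem 3.1. ∎

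For $p=1$ one may take $q=1$ [Li, Theorem 5.3]. This holds for no other $p$.

**Theorem 4.2.** *For $2\le p<n$ there is a smooth complete SDE on a complete connected $n$-manifold which has $H_p\le c$ and is not strongly $p$-complete.*

**Proof:** As $p\ge2$, formula (4) shows that a motionless Euclidean factor preserves the bound $H_p\le c$ when $c\ge0$. So let $n=p+1$.

Give $M=\mathbb R\times S^p$ the complete metric $dh^2+e^{-2h}d\theta^2$. Regard $S^p$ as a subset of $\mathbb R^{p+1}$, and let $B$ take values in $\mathbb R^{p+1}$. Put $y=e^{2h}$ and $P_\theta=I-\theta\theta^T$. Consider
$$dh=-p\langle\theta,\circ\,dB\rangle,\qquad d\theta=yP_\theta\circ dB.$$
This equation is its own adjoint. With $dW=\langle\theta,dB\rangle$, its Itô form is
$$dh=-p\,dW-\tfrac12p^2y\,dt,\qquad d\theta=yP_\theta\,dB-\tfrac12py^2\theta\,dt.$$
The function $\mathcal A(h^2)=p^2-p^2he^{2h}$ is bounded above, so the equation is complete.

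Take a smooth $g(h)$ equal to $1+e^{-h}$ for $h\ge0$ and to $0$ for $h\le-1$. For $h\ge0$ we have $\mathcal Ag=p^2\cosh h\ge g$. By Lemma 2.2 the equation is not strongly complete. By [Li, Theorem 2.3] it is not strongly $p$-complete.

It remains to bound $H_p$. The derivative $v=(\eta,w)$, with $w\perp\theta$, satisfies
$$\begin{aligned}d\eta&=-p\langle w,dB\rangle-p^2y\eta\,dt,\\ dw&=2y\eta P_\theta\,dB-y\big(w\,dW+\theta\langle w,dB\rangle\big)-\big(\tfrac12py^2w+2py^2\eta\theta\big)dt.\end{aligned}$$
Write $|w|$ for the Euclidean norm and put $a=|w|^2/y$, so that $|v|^2=a+\eta^2$. The martingale differentials $\langle w,dB\rangle$ and $dW$ are orthogonal, and
$$\begin{aligned}d|w|^2&=4y\eta\langle w,dB\rangle-2y|w|^2dW+\big[(2-p)y^2|w|^2+4py^2\eta^2\big]dt,\\ d(1/y)&=(1/y)\big[2p\,dW+(p^2y+2p^2)\,dt\big].\end{aligned}$$
Therefore
$$d|v|^2=-2(p-2)\eta\langle w,dB\rangle-2(y-p)a\,dW+\Big[\big(p^3-(p-2)(y-p)^2\big)a-2p(p-2)y\eta^2\Big]dt.$$
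By (3), at a unit vector $H_p(v,v)$ is the drift of $|v|^2$ plus $(p-2)/4$ times the rate of its quadratic variation. Using $a+\eta^2=1$,
$$H_p(v,v)=p^3a+(p-2)\eta^2\Big\{a\big[(p-2)^2y-(y-p)^2\big]-2py\Big\}.$$
This is bounded above for $y>0$. ∎

The exponent $n-1$ is also sharp in flat space.

**Theorem 4.3.** *Let $n\ge3$ and $0<q<n-1$. There is a smooth complete SDE on flat $\mathbb R^n$ which has $H_q\le c$ and is not strongly complete.*

**Proof:** Put $p=n-1$, $r=|x|$, $\theta=x/r$ and $\alpha=1+\varepsilon$, with $\varepsilon>0$ small. Let $A=0$, so that the equation is its own adjoint. Let $X$ be any smooth $n\times n$ matrix field with
$$X(x)=r^{\alpha}(P_\theta-\varepsilon\theta\theta^T)\quad\text{for }r\ge1.$$
On the unit ball $H_q$ is bounded, so we work in $r>1$. For $v=\eta\theta+w$ with $w\perp\theta$,
$$DX(v)=\alpha r^\varepsilon\big[\eta(P_\theta-\varepsilon\theta\theta^T)-w\theta^T-\theta w^T\big].$$
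So the Itô drift is $-\frac12\alpha(p-\varepsilon^2)r^{2\varepsilon}x$. For $|v|=1$ put $a=|w|^2=1-\eta^2$. Then (4) gives $H_q(v,v)=\alpha r^{2\varepsilon}f(\varepsilon,a)$, where
$$f(\varepsilon,a)=-(p-\varepsilon^2)(1+2\varepsilon\eta^2)+(1+\varepsilon)\big[(p+\varepsilon^2)\eta^2+2a+(q-2)(a+\varepsilon\eta^2)^2\big].$$
This is a polynomial with
$$f(0,a)=-(p-2)a(1-a)-(p-q)a^2,\qquad\partial_\varepsilon f(0,0)=-p.$$
Hence $f\le-(p-q)a^2-p\varepsilon+C\varepsilon(a+\varepsilon)$ on $[0,1]^2$. For small $\varepsilon$ this is negative for all $a$.

On radial functions
$$\mathcal A=\tfrac12\varepsilon^2r^{2+2\varepsilon}\partial_r^2-\kappa r^{1+2\varepsilon}\partial_r,\qquad\kappa=\tfrac12(p\varepsilon-\alpha\varepsilon^2).$$
For small $\varepsilon$ we get $\mathcal A(r^2)\le0$, so the equation is complete. If $g=1+r^{-\varepsilon}$ for $r\ge1$, then $\mathcal Ag\ge\kappa\varepsilon r^\varepsilon\to\infty$. Lemma 2.2 applies. ∎

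**Remarks:**

1) By Proposition 4.1, no moment of $G_t$ of order less than $n-1$ guarantees strong completeness on $\mathbb R^n$, $n\ge3$.

2) Let $b$ be the Itô drift. Integration along segments shows that $H_2\le c$ is equivalent to the global monotonicity condition
$$2\langle b(x)-b(y),x-y\rangle+|X(x)-X(y)|^2\le c|x-y|^2.$$
For smooth coefficients this condition therefore gives a global flow when $n=2$ and need not do so when $n\ge4$. We have not decided the case $n=3$.

## 5 Existence of smooth flows

The next theorem assumes no moment bound on $TF_t$, and none on the volume growth of $M$. We estimate the derivative only until the image of the whole simplex reaches a moving barrier.

**Theorem 5.1.** *Let $q>p\ge1$. Let $L:[0,\infty)\to[1,\infty)$ be nondecreasing with $\int_0^\infty dr/L(r)=\infty$. Let $V:M\to[0,\infty)$ be proper and locally Lipschitz. Assume:*

1. *$\limsup_{x'\to x}|V(x')-V(x)|/d(x',x)\le L(V(x))$ for all $x$.*
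2. *Along each solution, up to explosion, $dV(x_t)=dN_t+dD_t$. Here $N$ is a continuous local martingale with $d\langle N\rangle_t\le dt$, and $D$ is continuous of finite variation with $dD_t\le L(V(x_t))\,dt$.*
3. *$H_q\le L(V)^2$.*

*Then (1) is strongly $p$-complete.*

For $V\in C^2$ the first two conditions hold if $|\nabla V|\le L(V)$, $\sum|dV(X^i)|^2\le1$ and $\mathcal AV\le L(V)$.

**Proof:** Averaging $L$ twice over $[r,r+1]$, we may assume it is $C^1$. Let $\gamma:Q\to M$ be Lipschitz with image $K$, and put $V_0=\max_KV$. Choose $a\in(p,q)$, and define $k$ by $1/a=1/q+1/k$.

For $R\ge V_0+2$, solve
$$\dot r_t=\tfrac12(k+3)L(r_t+2),\qquad r_0=R.$$
The integral condition makes the solution global. Put
$$\ell_t=L(r_t+2),\qquad\rho_t=r_t+2/\ell_0-2/\ell_t\in[r_t,r_t+2].$$
Let $\tau$ be the first time $s<\xi^K$ at which $\max_{x\in K}V(F_s(x))=\rho_s$, with $\tau=\infty$ if there is none. Since $V$ is proper, $\tau<\xi^K$ whenever $\xi^K<\infty$.

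For $x\in K$ and $s\le\tau$ we have $V(x_s)\le\rho_s$, hence $L(V(x_s))\le\ell_s$. Define
$$Z_s(x)=\ell_s^2\exp\Big(\ell_s\big(V(x_s)-\rho_s\big)+\tfrac12\int_0^s\ell^2\Big),\qquad U_s(x)=|T_xF_s|\exp\Big(-\tfrac12\int_0^s\ell^2\Big).$$
We have $\ell\dot\rho=\frac12(k+3)\ell^2+2\dot\ell/\ell$ and $\dot\ell\,(V(x_s)-\rho_s)\le0$. So condition 2 gives
$$d\log Z_s\le\ell_s\,dN_s-\tfrac k2\ell_s^2\,ds.$$
Thus $(Z_s/Z_0)^k$ is dominated by the stochastic exponential of $k\int\ell\,dN$.

Fix $t$ and put $T=\tau\wedge t$. Since $\ell_0\ge1$ and $R-V_0\ge2$,
$$\|Z_T(x)\|_{L^k}\le\ell_0^2e^{-\ell_0(R-V_0)}\le e^{-(R-V_0)}.$$
Condition 3 and (3), applied to an orthonormal basis, give $\|U_T(x)\|_{L^q}\le n$.

Consider the random Lipschitz function
$$u(y)=\exp\Big(\ell_T\big(V(F_T(\gamma(y)))-\rho_T\big)\Big),\qquad y\in Q.$$
Then $u\le Z_T\circ\gamma$. By condition 1, $|\nabla u|\le\mathrm{Lip}(\gamma)\,(Z_TU_T)\circ\gamma$ a.e. On $\{\tau\le t\}$ we have $\max u=1$. As $a>p$, Morrey's inequality and Hölder's inequality give
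$$P(\xi^K\le t)\le P(\tau\le t)\le E\max_Qu^a\le C\,E\int_Q(u^a+|\nabla u|^a)\le C'e^{-a(R-V_0)}.$$
Here $C'$ does not depend on $R$. Let $R\to\infty$. ∎

## 6 Existence of flows on $\mathbb R^n$

Consider the Itô equation
$$dx_t=X(x_t)\,dB_t+b(x_t)\,dt \tag{7}$$
with locally Lipschitz coefficients, for which the partial flow is continuous [Ku, Theorem 4.7.1]. Matrices carry the Hilbert–Schmidt norm.

**Theorem 6.1.** *Let $\sigma,L:[0,\infty)\to[1,\infty)$ be nondecreasing with*
$$\int_0^\infty\frac{dr}{\sigma(r)L(r)}=\infty.$$
*Suppose that on each ball $\{|x|\le r\}$, $X$ is bounded by $\sigma(r)$ and is $L(r)$-Lipschitz. Then (7) is strongly complete in each of the following cases:*

*(a) $|b(x)|\le\sigma(|x|)L(|x|)$;*

*(b) $X$ and $b$ are $C^2$, $\ \langle x,b(x)\rangle\le(1+|x|)\sigma(|x|)L(|x|)$, and $\langle Db(x)v,v\rangle\le L(|x|)^2|v|^2$.*

Part (a) rests on a short-time estimate that does not involve the Lipschitz constant of $b$. The dyadic comparison with a Hölder continuous flow in its proof is in the spirit of Davie [Da] and Shaposhnikov [Sh].

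**Lemma 6.2.** *For each $\varepsilon>0$ there is $t_0=t_0(\varepsilon,n,m)\in(0,1)$ with the following property. If $|X|\le1$, $|b|\le1$, $X$ is 1-Lipschitz and $b$ is Lipschitz, then*
$$P\Big(\sup_{x\in[-1/2,1/2]^n}\ \sup_{t\le t_0}|F_t(x)-x|\ge1\Big)\le\varepsilon.$$

**Proof:** Multiply $X$ and $b$ by $\min(1,(3-|x|_\infty)_+)$. This does not change the event. Now $X$ is 2-Lipschitz, and trajectories starting in $D=[-3,3]^n$ stay in $D$. Constants below depend only on $n$ and $m$.

Let $\psi_I$ be the flow of $dx=X(x)dB$ over a dyadic interval $I\subset[0,1]$ of length $h=2^{-j}$. Put $\delta_I(x)=\psi_I(x)-x$. With $q=20n$, the Burkholder and Gronwall inequalities give
$$E|\delta_I(x)-\delta_I(y)|^q\le Ch^{q/2}|x-y|^q.$$
By Kolmogorov's criterion, the $\frac9{10}$-Hölder seminorm $[\delta_I]$ on $D$ satisfies $E[\delta_I]^q\le Ch^{q/2}$. Summing over all $I$, we find that
$$Y=\sup_I|I|^{-2/5}[\delta_I]\quad\text{satisfies}\quad EY^q\le C.$$
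As $\delta_I$ vanishes on $\partial D$, also $|\delta_I|\le CY|I|^{2/5}$.

Fix $x$ and write $x_t=F_t(x)$. Let $e_j$ be the maximum of $|x_{s+h}-\psi_I(x_s)|$ over the dyadic intervals $I=[s,s+h]$ with $h=2^{-j}$.

Each of these differences is a drift integral, of size at most $h$, plus a stochastic integral. By Gronwall's inequality the two solutions on $I$ differ by at most $Ch$ in $L^4$. So the stochastic integral has $L^4$ norm at most $Ch^{3/2}$, and it exceeds $h$ with probability at most $Ch^2$. By Borel–Cantelli, a.s. $e_j\le2\cdot2^{-j}$ for all large $j$.

If $I_1,I_2$ are the two halves of $I$, then $\psi_I=\psi_{I_2}\circ\psi_{I_1}$. Hence
$$e_{j-1}\le2e_j+Y2^{-2j/5}e_j^{9/10}.$$
For $u_j=\max(2,2^je_j)$ this gives $u_{j-1}\le u_j+Y2^{-3j/10}u_j^{9/10}$. By concavity,
$$u_{j-1}^{1/10}\le u_j^{1/10}+Y2^{-3j/10}.$$
Since $u_j=2$ for large $j$, we get $u_j\le(2+5Y)^{10}$ for every $j$.

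So $|x_{s+h}-x_s|\le C(1+Y)^{10}h^{2/5}$ on all dyadic intervals. Summing over scales,
$$|F_t(x)-x|\le C(1+Y)^{10}t^{2/5},\qquad t\le1.$$
This holds a.s. for each $x$, and $Y$ does not depend on $x$. By continuity it holds a.s. for all $x$ at once, and the lemma follows. ∎

**Proof of Theorem 6.1:** (a) We first deduce a linear bound on the speed of the flow. For such bounds with Lipschitz drift see [CSS]; coverings by small sets are also used in [CES].

Assume the hypotheses of Lemma 6.2 and take $\varepsilon=(4\cdot9^n)^{-2}$. Let $F_{s,t}$ be the two-parameter flow and $Q_z=z+[-\frac12,\frac12]^n$. A *chain* is a sequence $z_0,\dots,z_{k-1}$ in $\mathbb Z^n$ with $|z_0|_\infty\le k$ and $|z_{i+1}-z_i|_\infty\le1$. There are at most $9^{nk}$ chains.

Given a chain, put $T_0=0$. Let $T_{i+1}$ be the first time $t$ at which $F_{T_i,t}$ has moved some point of $Q_{z_i}$ by distance 1, capped at $T_i+1$. By the strong Markov property and the lemma,
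$$P(T_{i+1}-T_i\le t_0\mid\mathcal F_{T_i})\le\varepsilon.$$
If $T_k<kt_0/2$, at least half of these gaps are at most $t_0$. This has probability at most $2^k\varepsilon^{k/2}$.

Every trajectory starting in $[-k,k]^n$ follows some chain, in the sense that it lies in $Q_{z_i}$ at time $T_i$. It then moves by at most $k$ up to time $T_k$. A union bound over chains gives, for every $k\ge1$,
$$P\Big(F_t([-k,k]^n)\subset[-2k,2k]^n\ \text{ for all }t\le kt_0/2\Big)\ge1-(2\cdot9^n\sqrt\varepsilon)^k\ge\tfrac12. \tag{8}$$

Now return to the general case. Let $C_R=[-R,R]^n$ with $R\ge1$. Compose the coefficients with the nearest-point projection onto $C_{3R}$. This does not affect trajectories while they stay in $C_{2R}$.

Write $\sigma,L$ for the values at $3\sqrt nR$, and put $c=|X(0)|+3\sqrt n$. The new $X$ is bounded by $\mu=\min(\sigma,cRL)$. Choose
$$k=\lceil cRL/\mu\rceil,\qquad\lambda=\frac Rk\in\Big[\frac{\mu}{2cL},\frac{\mu}{cL}\Big],\qquad\tau=\frac{\lambda}{2c\sigma L}.$$
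Then $\mu^2\tau\le\lambda^2$, $\ L^2\tau\le1$ and $\sigma L\tau\le\lambda$. So, with $\lambda$ as unit of length and $\tau$ as unit of time, the hypotheses of Lemma 6.2 hold. By (8), with probability at least $\frac12$ the image of $C_R$ stays in $C_{2R}$ up to time
$$t(R)=\frac{t_0R}{4c\,\sigma(3\sqrt nR)\,L(3\sqrt nR)}.$$
The integral condition gives $\sum_jt(2^j)=\infty$.

For compact $K$ and large $j$, let $S_j$ be the time at which $F_t(K)$ leaves $C_{2^j}$. By the strong Markov property,
$$Ee^{-S_{j+1}}\le\tfrac12\big(1+e^{-t(2^j)}\big)Ee^{-S_j}.$$
Hence $S_j\to\infty$ a.s., and $\xi^K=\infty$.

(b) Averaging twice over $[r,r+1]$, we may assume that $\sigma$ is $C^1$. Put
$$\langle x\rangle=(1+|x|^2)^{1/2},\qquad\varphi(r)=\int_0^r\frac{du}{\sigma(u)},\qquad V(x)=\varphi(\langle x\rangle).$$
Then $V$ is proper, $|\nabla V|\le1$ and $\sum|dV(X^i)|^2\le1$. We have $|X(x)|^2\le\sigma(|x|)\big(|X(0)|+|x|L(|x|)\big)$, and $\varphi$ is concave. So
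$$\mathcal AV\le\frac{\langle x,b\rangle+\frac12|X|^2}{\sigma(\langle x\rangle)\,\langle x\rangle}\le CL(\langle x\rangle).$$
By (4), $H_{n+1}\le(n+2)L(|x|)^2$. Finally, $\int dv/L(\varphi^{-1}(v))=\int dr/(\sigma L)=\infty$. Apply Theorem 5.1 with $p=n$ and a constant multiple of $L\circ\varphi^{-1}$. ∎

As in [LS], the next example uses noise that oscillates faster and faster at infinity. Lemma 2.2 replaces the homogenization argument used there and gives the exact rate.

**Theorem 6.3.** *Let $0\le\beta\le1$. Let $L:[0,\infty)\to[1,\infty)$ be nondecreasing with $\int_1^\infty dr/(r^\beta L(r))<\infty$. Then for each $n\ge2$ there is a smooth $X$ on $\mathbb R^n$ with*
$$|X(x)|\le C(1+|x|)^\beta,\qquad|DX(x)|\le CL(|x|),$$
*such that (7) with $b=0$ is complete but not strongly complete. For $\beta=0$, each solution is a standard Brownian motion.*

**Proof:** It suffices to take $n=2$, since further coordinates can be independent Brownian motions. Averaging twice over $[r-1,r]$, with $L=L(0)$ on the negative axis, we may assume that $L$ is $C^1$. Write $z=re^{i\vartheta}$ and $s(r)=(1+r^2)^{\beta/2}$.

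Choose smooth $\chi_j\ge0$ with $\sum_{j\ge0}\chi_j^2=1$ and $|\chi_j'|\le C2^{-j}$, where $\chi_0$ is supported in $[0,2)$ and $\chi_j$ in $(2^{j-1},2^{j+1})$ for $j\ge1$. Put
$$N_0=0,\qquad N_j=\lceil2^{j(1-\beta)}L(2^{j-1})\rceil,\qquad f_j(z)=s(r)\chi_j(r)e^{iN_j\vartheta}.$$
Let $W^0,W^1$ be independent planar Brownian motions, viewed as complex valued. Consider the Itô equation
$$dz=\sum_{j\text{ even}}f_j(z)\,dW^0+\sum_{j\text{ odd}}f_j(z)\,dW^1.$$
The terms in each sum have disjoint supports. So the bounds on $X$ and $DX$ hold, and the generator is $\frac12s^2\Delta$. The coefficients have linear growth, so the equation is complete.

The adjoint equation has Itô drift $\sum_kDX^k(X^k)$. A pair of fields $f,if$ contributes $2\bar f\,\partial_{\bar z}f$ to this sum. Since $\partial_{\bar z}=\frac12e^{i\vartheta}(\partial_r+\frac ir\partial_\vartheta)$, the drift equals
$$e^{i\vartheta}\big(ss'-s^2N/r\big),\qquad N=\sum_j\chi_j^2N_j.$$
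So on radial functions
$$\hat{\mathcal A}=\tfrac12s^2\partial_r^2+\Big(\frac{s^2}{2r}+ss'-\frac{s^2N}{r}\Big)\partial_r.$$
As $s'\le s/r$, we have $\hat{\mathcal A}(r^2)\le4(1+r^2)$. So the adjoint equation is complete.

For $r\ge2$ we have $N(r)\ge\frac12r^{1-\beta}L(r/4)$, which tends to infinity by the hypothesis on $L$. So for large $r$ the coefficient of $\partial_r$ is at most $-\frac14r^\beta L(r/4)$. Take a bounded $C^2$ radial function $g$ which for large $r$ equals
$$1+8\int_r^\infty\frac{du}{u^\beta L(u/4)}.$$
There it is convex in $r$, so $\hat{\mathcal A}g\ge2\ge g$ for large $r$. Lemma 2.2 applies. ∎

**Remark:** For coefficients of linear growth, $|DX|$ may therefore grow like $\log r\,\log\log r$, but not like $\log r\,(\log\log r)^{1+\varepsilon}$. For bounded coefficients the corresponding rates are $r\log r$ and $r(\log r)^{1+\varepsilon}$.

## 7 Strong completeness of nondegenerate equations

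Let (1) be a Brownian system with drift $Z$, that is, $\mathcal A=\frac12\Delta+Z$. Let $r$ be the distance from a fixed point. In [Li, Theorem 8.2] the growth of $|\nabla X|$ is limited to $(\log r)^{1/2}$. The next theorem allows $r\log r$.

**Theorem 7.1.** *Let $L\ge1$ be nondecreasing with $\int_0^\infty dr/L(r)=\infty$. Suppose that*
$$\mathrm{Ric}\ge-L(r)^2,\qquad\mathrm{Ric}-2\nabla Z\ge-L(r)^2,\qquad|\nabla X|\le L(r),$$
*and that $dr(Z)\le L(r)$ off the cut locus. Then the system is strongly complete.*

**Proof:** Here $A^X=Z$ and the curvature term in (4) is $-\mathrm{Ric}(v,v)$ [Li, §8]. So $H_{n+1}\le CL(r)^2$.

By the radial Itô formula [Ke], [CKM],
$$dr(x_t)=dW_t+\big(\tfrac12\Delta r+dr(Z)\big)(x_t)\,dt-d\Lambda_t.$$
Here $W$ is a real Brownian motion, $\Lambda$ is nondecreasing, and the $dt$ term is taken to be zero on the cut locus. Laplacian comparison gives $\Delta r\le(n-1)(L(r)+1/r)$. Hence the 1-Lipschitz proper function $V=(1+r^2)^{1/2}$ satisfies the conditions of Theorem 5.1, with $p=n$ and a constant multiple of $L$. ∎

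By Theorem 6.3 with $\beta=0$, the integral condition cannot be weakened, even on flat $\mathbb R^n$ with $Z=0$.

**Corollary 7.2.** *Let $M$ be isometrically immersed in $\mathbb R^m$ with second fundamental form bounded by $L(r)$, where $L$ is as above. Then its gradient Brownian system has a global flow of diffeomorphisms.*

**Proof:** By the formulae in [Li, §8], $|\nabla X|\le CL(r)$, $|\mathrm{Ric}|\le CL(r)^2$ and $A=Z=0$. So Theorem 7.1 applies. The system is its own adjoint, and strong completeness of an equation and its adjoint gives a flow of diffeomorphisms [Li, §4]. ∎
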